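\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{fullpage,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\bC}{\mathbb C}\newcommand{\bQ}{\mathbb Q}\newcommand{\bZ}{\mathbb Z}
\newcommand{\bP}{\mathbb P}\newcommand{\bL}{\mathbb L}
\newcommand{\cT}{\mathcal T}\newcommand{\cV}{\mathcal V}\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}\newcommand{\cB}{\mathcal B}
\newcommand{\KV}{K_0(\mathrm{Var}/\bC)}
\newcommand{\Kh}{\widehat K_0(\mathrm{Var}/\bC)}
\newcommand{\St}{\widetilde S}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\End}{End}
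\DeclareMathOperator{\Bl}{Bl}\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\MT}{MT}\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Sp}{Sp}\DeclareMathOperator{\PGL}{PGL}

\title[Derived equivalence and relations of bounded dimension]{Derived equivalence and Grothendieck ring of varieties: isogenies and relations of bounded dimension do not suffice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Derived equivalent varieties can have different classes in the completed Grothendieck ring of varieties. Ito, Miura, Okawa and Ueda asked whether identifying isogenous abelian varieties removes the discrepancy. We show that it does not, and that no repair by relations of bounded dimension is possible. One may impose all relations compatible with Betti numbers among varieties of dimension at most $N$, add countably many further such relations, and multiply by an arbitrary nonempty variety. There is still a Fourier--Mukai pair with distinct classes, whose members are simply connected, deformation equivalent, and have isomorphic rational Chow motives. The examples come from the root lattice of type $G_2$ and its dual.
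\end{abstract}

\tableofcontents

\section{Introduction}

Two smooth projective complex varieties $X$ and $Y$ form a \emph{Fourier--Mukai pair} if their bounded derived categories $D(X)$ and $D(Y)$ are equivalent. Orlov \cite{Orl} conjectured that their rational Chow motives are then isomorphic. Even the equality of Hodge numbers is open in general; see \cite{Abu} for recent progress.

For K-equivalent varieties, Kontsevich deduced the equality of Hodge numbers from an identity in the completed Grothendieck ring $\Kh$. This is the completion of $\KV[\bL^{-1}]$ along the filtration whose $i$-th step is spanned by the classes $[V]\bL^{-j}$ with $\dim V-j\le i$. One would like a similar identity to lie behind Orlov's conjecture.

\begin{question}\label{q:ideal}
Which relations must be imposed on $\Kh$ in order that $[X]=[Y]$ for every Fourier--Mukai pair?
\end{question}

For many pairs no relation is needed, since $[X]-[Y]$ is killed by a power of $\bL$; see \cite{Bor,HL,IMOU,KS}. On the other hand, the following pairs have distinct classes in $\Kh$.
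\begin{enumerate}
\item Suitable abelian varieties and their duals \cite{Efi,IMOU}.
\item Certain moduli spaces of sheaves on K3 surfaces \cite{Mei}. These are simply connected.
\item Certain Calabi--Yau 3-folds with different fundamental groups \cite{Add,Sch}. They are separated by the Poincar\'e polynomial modulo $2$, which extends to $\Kh$ by \cite{Eke}.
\end{enumerate}
The first of these led to the following problem.

\begin{problem}[{\cite[Section 7]{IMOU}}]\label{pb:isogeny}
Do the members of a Fourier--Mukai pair have the same class in the localized or completed Grothendieck ring, once isogenous abelian varieties are identified?
\end{problem}

Abelian varieties have torsion-free cohomology, so (3) already gives a negative answer. But this leaves the idea behind the problem intact. The Hodge structures in (1), (2) and (3) are generated by those of curves, surfaces and 3-folds respectively. One could therefore hope to account for all counterexamples by a supply of relations in low dimension, as the isogeny relations were meant to do. The only constraint in \cite{IMOU} is that the quotient ring should still see invariants such as Hodge numbers.

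We prove that this is impossible. To state the result, we introduce the largest ideal that such a supply could generate.

\begin{definition}\label{df:small}
Let $\cV$ be a set of smooth projective varieties. Write $\cT(\cV)$ for the smallest class of rational Hodge structures which contains $\bQ(1)$ and the cohomology groups of the members of $\cV$, and is closed under isomorphisms, direct sums, tensor products, duals and subobjects. Let
\[
I(\cV)\subset\Kh
\]
be the closure of the ideal generated by all differences $[V]-[V']$, where $V$ and $V'$ are smooth and projective, possibly disconnected, have the same Betti numbers, and have all their cohomology groups in $\cT(\cV)$. We call $\cV$ \emph{$N$-small} if all but countably many of its members have dimension at most $N$.
\end{definition}

If $\cV$ contains all curves, then $I(\cV)$ contains the difference of any two abelian varieties of the same dimension, isogenous or not. The set of all varieties which have dimension at most $N$ or are defined over $\overline{\bQ}$ is $N$-small.

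\begin{theorem}\label{th:main}
Let $N\ge1$, let $\cV$ be $N$-small, and let $m\ge N+4$. There is a Fourier--Mukai pair $(X,Y)$ of simply connected smooth projective $m$-folds such that
\begin{enumerate}
\item $X$ and $Y$ are deformation equivalent and have isomorphic rational Chow motives, and
\item for every nonempty variety $Z$ one has
\[
[Z]\cdot\bigl([X]-[Y]\bigr)\notin I(\cV).
\]
\end{enumerate}
\end{theorem}

Thus completing the ring, replacing $\bL^k$ by an arbitrary variety, and adding relations of bounded dimension are insufficient even when they are used together. By (1), the obstruction is neither topological nor visible in rational motives.

\begin{corollary}\label{cr:main}
Let $J\subset\KV$ be an ideal generated by isogeny relations, by linear combinations of classes of varieties of bounded dimension, and by countably many further elements. Assume that the virtual Poincar\'e polynomial vanishes on $J$. Then some Fourier--Mukai pair of simply connected varieties has distinct classes in the completion of $(\KV/J)[\bL^{-1}]$. In particular:
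\begin{enumerate}
\item Problem \ref{pb:isogeny} has a negative answer for simply connected, deformation equivalent varieties in every dimension at least $5$.
\item The kernel of the map from $\KV$ to the Grothendieck ring of rational Chow motives is not an ideal of this form.
\end{enumerate}
\end{corollary}

\begin{remark}
These are negative results about Question \ref{q:ideal}. They do not decide Orlov's conjecture, which our examples satisfy. Nor do they decide whether derived equivalent K3 surfaces always have the same class in $\Kh$.
\end{remark}

The use of integral Hodge structures to separate classes in the Grothendieck ring is due to Ekedahl \cite{Eke} and Efimov \cite{Efi}; see \cite{BL} for recent applications. Our invariants are of this kind, but are designed to vanish on all of $I(\cV)$. Bounding the Hodge level of a Mumford--Tate Lie algebra, in order to exclude a Hodge structure from a tensor category, is an idea of Deligne \cite[Section 7]{DelK3}, developed by Schoen \cite{Scho}. Our varieties are relatives of the Langlands dual orbifolds in \cite{Tha}.

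The paper is arranged as follows. Section \ref{sc:lattices} defines the invariants. Section \ref{sc:G2} constructs the pairs, and Section \ref{sc:cohomology} computes the difference of their cohomology lattices. Section \ref{sc:monodromy} contains a monodromy computation and the proof of Theorem \ref{th:main}. Section \ref{sc:variations} discusses a variation of Problem \ref{pb:isogeny} which our examples do not contradict.

\subsection*{Notation and conventions}
All varieties are over $\bC$, and all Hodge structures are polarizable. We set $R=\bZ_{(3)}$. A \emph{lattice} is a finitely generated free $R$-module $H$ with a Hodge structure on $H_\bQ$. For a smooth projective variety $V$, we write $H^k(V)$ for the lattice $H^k(V,R)/\text{torsion}$. The Mumford--Tate group of a Hodge structure $H$ is denoted by $\MT(H)$.

\section{Hodge lattices}\label{sc:lattices}

Fix a set $\cV$ and put $\cT=\cT(\cV)$. For a lattice $H$, let $H^\cT$ be the intersection of $H$ with the largest Hodge substructure of $H_\bQ$ lying in $\cT$.

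\begin{lemma}\label{lm:tensor}
If $D$ is a lattice with $D_\bQ\in\cT$, then $(H\otimes D)^\cT=H^\cT\otimes D$.
\end{lemma}

\begin{proof}
Let $Q\notin\cT$ be a simple Hodge structure. A nonzero morphism $D'\to Q\otimes D_\bQ$ with $D'\in\cT$ would give a surjection $D'\otimes D_\bQ^\vee\to Q$, which is impossible. By semisimplicity, the equality holds after tensoring with $\bQ$. Both sides are saturated in $H\otimes D$.
\end{proof}

Fix two lattices $M\subset M'$ spanning the same Hodge structure $T$. For any lattice $H$, restriction makes $\Hom_R(M',H)$ a sublattice of finite index in $\Hom_R(M,H)$. Set
\[
\gamma(H)=\operatorname{length}_R\bigl(\Hom_R(M,H)^\cT/\Hom_R(M',H)^\cT\bigr).
\]
This is additive on direct sums. Lemma \ref{lm:tensor} gives
\begin{equation}\label{eq:linear}
\gamma(H\otimes D)=\gamma(H)\cdot\rank D\qquad\text{if }D_\bQ\in\cT.
\end{equation}
In particular, $\gamma$ is unchanged by Tate twists.

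\begin{proposition}\label{pr:Gamma}
For each lattice $K$ there is a continuous additive map
\[
\Gamma_K\colon\Kh\to\bZ((t^{-1}))
\]
sending the class of a smooth projective variety $V$ to $\sum_k\gamma(H^k(V)\otimes K)\,t^k$. It vanishes on $I(\cV)$. If $Z$ is a variety of dimension $e$ with $c$ irreducible components of dimension $e$, then
\begin{equation}\label{eq:leading}
\Gamma_K([Z])=c\,\gamma(K)\,t^{2e}+\text{terms of lower degree}.
\end{equation}
\end{proposition}

\begin{proof}
By \cite[Theorem 3.1]{Bit}, the group $\KV$ is generated by the classes of smooth projective varieties, subject to $[\emptyset]=0$ and the relations $[\Bl_FV]-[P]=[V]-[F]$. Here $F\subset V$ is smooth and $P$ is the exceptional divisor. The integral blow-up and projective bundle formulas give isomorphisms of lattices
\[
H^k(\Bl_FV)\oplus H^k(F)\simeq H^k(V)\oplus H^k(P).
\]
Hence $\Gamma_K$ is well defined on $\KV$.

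Let $V'$ be smooth and projective with cohomology in $\cT$. The K\"unneth formula and \eqref{eq:linear} give
\begin{equation}\label{eq:module}
\Gamma_K(x\cdot[V'])=\Gamma_K(x)\cdot\sum_kb_k(V')t^k.
\end{equation}
Taking $V'=\bP^1$ shows that $\Gamma_K(\bL x)=t^2\Gamma_K(x)$. So $\Gamma_K$ extends to the localization.

By resolution of singularities, $[Z]$ is the sum of the classes of $c$ connected smooth projective $e$-folds and a linear combination of classes of smooth projective varieties of smaller dimension. This proves \eqref{eq:leading}. It follows that $\Gamma_K$ maps the $i$-th step of the filtration into $t^{2i}\bZ[t^{-1}]$, and so extends continuously to the completion. By continuity \eqref{eq:module} holds for all $x\in\Kh$. Therefore $\Gamma_K$ vanishes on $I(\cV)$.
\end{proof}

\begin{lemma}\label{lm:values}
Assume that the largest substructure of $\End(T)$ lying in $\cT$ is $\bQ\cdot\mathrm{id}$, and that $3M'\subsetneq M\subsetneq M'$. Then $\gamma(M)=1$ and $\gamma(M')=0$.
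\end{lemma}

\begin{proof}
For lattices $H_1,H_2$ spanning $T$, the first assumption gives
\[
\Hom_R(H_1,H_2)^\cT=\{a\in\bQ\mid aH_1\subset H_2\}.
\]
By the second assumption, this is $3R$ for $(H_1,H_2)=(M',M)$. It is $R$ for the pairs $(M,M)$, $(M,M')$ and $(M',M')$.
\end{proof}

\section{Abelian surface fibrations of type $G_2$}\label{sc:G2}

Let $\zeta=e^{\pi i/3}$ and $\Lambda=\bZ[\zeta]$. Let $G$ be the group generated by multiplication by $\zeta$ and complex conjugation $s$. It is the Weyl group of type $G_2$, of order $12$, and its reflections are the six elements $\zeta^ks$. The invariant form $x\bar y+\bar xy$ identifies the dual lattice with $\Lambda^\vee=(1+\zeta)^{-1}\Lambda$. In the chain
\begin{equation}\label{eq:chain}
3\Lambda^\vee\subset\Lambda\subset\Lambda^\vee
\end{equation}
both inclusions have index $3$.

Fix an elliptic curve $E$, and put
\[
A=E\otimes_\bZ\Lambda,\qquad\widehat A=E\otimes_\bZ\Lambda^\vee.
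\]
These are dual abelian surfaces with dual actions of $G$. Every reflection is conjugate to $s$ or $\zeta s$, which interchange the members of the bases $\{\zeta,\bar\zeta\}$ and $\{1,\zeta\}$ respectively. Consequently, for each reflection, both $A$ and $\widehat A$ can be identified with $E\times E$ so that the reflection exchanges the factors.

Fix also an elliptic curve $C$ and a point $c\in C$ of order $6$. Let $G$ act on $C$ by $\zeta(x)=x+c$ and $s(x)=-x$. The quotient map $q\colon C\to\bP^1$ is branched over a set $B$ of four points. Each nontrivial stabilizer is generated by a reflection.

Let $n\ge3$ be odd, and choose a Lefschetz pencil of hypersurfaces of degree $d\ge n+1$ in $\bP^n$. Let $f\colon S\to\bP^1$ be its total space, so that $S\subset\bP^1\times\bP^n$ is the blow-up of $\bP^n$ along the base locus. Write $\Sigma$ for the set of critical values of $f$, and set
\[
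U=\{g\in\PGL_2(\bC)\mid g(B)\cap\Sigma=\emptyset\}.
\]
For $g\in U$, the fiber product
\[
\St=\St_g=\{(x,z)\in C\times S\mid g(q(x))=f(z)\}
\]
is smooth of dimension $n$. It is the zero locus in $C\times\bP^n$ of a $G$-invariant section of the ample line bundle $q^*\cO(1)\boxtimes\cO(d)$. In particular it is connected.

The subgroup $\langle\zeta\rangle$ acts freely on $\St$. Put
\[
S'=\St/\langle\zeta\rangle,\qquad W=(A\times\St)/\langle\zeta\rangle,\qquad\widehat W=(\widehat A\times\St)/\langle\zeta\rangle.
\]
Then $\pi\colon W\to S'$ and $\hat\pi\colon\widehat W\to S'$ are dual abelian schemes. The generator $\iota$ of $G/\langle\zeta\rangle$ acts on all three varieties. Its fixed loci $F\subset W$ and $\widehat F\subset\widehat W$ are smooth of codimension $2$, and the description of the reflections gives
\begin{equation}\label{eq:fixed}
F\simeq\coprod_{b\in B}E\times f^{-1}(g(b))\simeq\widehat F.
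\end{equation}
Define
\begin{equation}\label{eq:XY}
X_g=(\Bl_FW)/\iota,\qquad Y_g=(\Bl_{\widehat F}\widehat W)/\iota.
\end{equation}
On each blow-up the fixed locus of $\iota$ is the exceptional divisor. Hence $X_g$ and $Y_g$ are smooth projective varieties of dimension $n+2$.

\begin{proposition}\label{pr:pair}
The varieties $X_g$ and $Y_g$ are derived equivalent, simply connected, deformation equivalent, and have isomorphic rational Chow motives.
\end{proposition}

\begin{proof}
\emph{Derived categories.} The involution $\iota$ has determinant $1$ along $F$. The $\langle\iota\rangle$-Hilbert scheme of $W$ is $X_g$, and $X_g\times_{W/\iota}X_g$ has dimension $n+2$. By \cite[Theorem 1.1]{BKR},
\[
D(X_g)\simeq D^{\langle\iota\rangle}(W)\simeq D^G(A\times\St).
\]
The same holds for $Y_g$ and $\widehat A$. The normalized Poincar\'e bundle on $A\times\widehat A$ has a canonical $G$-linearization. Its product with the diagonal of $\St$ is therefore a linearized kernel for an equivalence $D(A\times\St)\simeq D(\widehat A\times\St)$ \cite{Muk}. Such a kernel induces an equivalence of the equivariant categories \cite[Lemma 5]{Plo}.

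\emph{Fundamental groups.} Let $S^\circ=S\setminus f^{-1}(g(B))$, and let $X^\circ$ be its preimage in $X_g$. This is a fiber bundle with fiber $A$, monodromy group $G$, and a zero section. Thus
\[
\pi_1(X^\circ)=H_1(A,\bZ)\rtimes\pi_1(S^\circ),
\]
and this group surjects onto $\pi_1(X_g)$. The zero section of $W$ meets $F$ in a smooth divisor, so it lifts to $\Bl_FW$ and descends to a section $S\to X_g$. Since $S$ is simply connected, $\pi_1(S^\circ)$ has trivial image in $\pi_1(X_g)$. Hence $\pi_1(X_g)$ is a quotient of the coinvariants $H_1(A,\bZ)_G$. These vanish because $\zeta-1$ is a unit. The argument for $Y_g$ is the same.

\emph{Deformation type.} Multiplication by $1+\zeta$ gives an isomorphism $\alpha\colon\widehat A\to A$. It commutes with $\zeta$ and satisfies $\alpha s\alpha^{-1}=\zeta s$. Let $\tau$ be the translation of $C$ by a point $c'$ with $2c'=c$. It also commutes with $\zeta$ and satisfies $\tau s\tau^{-1}=\zeta s$. So $\tau$ descends to an automorphism $\bar\tau$ of $\bP^1$ preserving $B$, and $\alpha\times\tau\times\mathrm{id}_S$ induces an isomorphism
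\[
Y_g\simeq X_{g\bar\tau^{-1}}.
\]
The varieties $X_g$ form a smooth projective family over the connected variety $U$.

\emph{Motives.} With rational coefficients, the blow-up formula gives
\[
\mathfrak h(X_g)\simeq\mathfrak h(A\times\St)^G\oplus\mathfrak h(F)(-1),
\]
and similarly for $Y_g$. The inclusion $\Lambda\subset\Lambda^\vee$ defines a $G$-equivariant isogeny $A\to\widehat A$. An isogeny induces an isomorphism of rational Chow motives, and we conclude by \eqref{eq:fixed}.
\end{proof}

\section{Cohomology localized at $3$}\label{sc:cohomology}

An $R[G]$-module $K$ defines an $\iota$-equivariant local system $\underline K$ on $S'$. Put
\[
h^k(K)=H^k(S',\underline K)^\iota.
\]
Since $2$ is invertible in $R$, short exact sequences of modules give long exact sequences of these groups. If $K$ is a $\bQ$-vector space, then $h^k(K)=(H^k(\St,\bQ)\otimes K)^G$.

\begin{lemma}\label{lm:vanishing}
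If $\zeta^3$ acts on $K$ as $-1$, then $h^k(K)=0$ for $k\ne n$.
\end{lemma}

\begin{proof}
The variety $S'$ is a smooth ample divisor in $P=(C/\langle\zeta\rangle)\times\bP^n$, and $\underline K$ extends to $P$. The group $\pi_1(P)=\bZ^2$ is abelian and contains an element acting on $K$ as $-1$. This element acts trivially on $H^*(\bZ^2,K)$, so the latter is killed by $2$ and vanishes. Hence $H^*(P,\underline K)=0$.

The sequence of the pair and the Gysin sequence now give
\[
H^{k+1}_c(P\setminus S',\underline K)\simeq H^k(S',\underline K)\simeq H^{k+1}(P\setminus S',\underline K).
\]
The variety $P\setminus S'$ is smooth and affine of dimension $n+1$. So the left side vanishes for $k<n$, and the right side for $k>n$.
\end{proof}

\begin{lemma}\label{lm:forms}
Every nontrivial irreducible complex representation of $G$ occurs in $H^{n,0}(\St)$.
\end{lemma}

\begin{proof}
Taking residues gives an equivariant injection
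\[
H^0(C,\omega_C\otimes q^*\cO(1))\otimes H^0(\bP^n,\cO(d-n-1))\hookrightarrow H^0(\St,\omega_{\St}).
\]
A nontrivial isotypic component of $q_*\cO_C$ is a nonzero vector bundle on $\bP^1$ without sections. It is thus a sum of line bundles $\cO(-a)$ with $a\ge1$. Since $q_*\omega_C=(q_*\cO_C)^\vee\otimes\cO(-2)$, the dual component of $q_*\omega_C\otimes\cO(1)$ is the sum of the line bundles $\cO(a-1)$. It therefore has nonzero sections.
\end{proof}

Set
\begin{equation}\label{eq:T}
T_g=h^n(\Lambda\otimes\bQ),\qquad M=h^n(\Lambda\otimes R),\qquad M'=h^n(\Lambda^\vee\otimes R).
\end{equation}
Then $T_g$ is a Hodge structure of weight $n$, and $T_g^{n,0}\ne0$ by Lemma \ref{lm:forms}.

\begin{lemma}\label{lm:strict}
The modules $M$ and $M'$ are lattices spanning $T_g$, and $3M'\subsetneq M\subsetneq M'$.
\end{lemma}

\begin{proof}
By Lemma \ref{lm:vanishing}, the functor $h^n$ is exact on modules on which $\zeta^3$ acts as $-1$. So multiplication by $3$ is injective on $M$ and $M'$, and \eqref{eq:chain} gives the inclusions.

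Each of the two quotients in \eqref{eq:chain} has the form $\epsilon/3\epsilon$, where $\epsilon$ is a free $R$-module of rank one on which $G$ acts by signs and $\zeta^3$ acts as $-1$. The finitely generated module $h^n(\epsilon)$ has positive rank by Lemma \ref{lm:forms}. Hence $h^n(\epsilon/3\epsilon)=h^n(\epsilon)/3h^n(\epsilon)$ is nonzero, and both inclusions are strict.
\end{proof}

\begin{proposition}\label{pr:lattices}
One has $H^k(X_g)\simeq H^k(Y_g)$ for $k\ne n+1,n+3$. In the two remaining degrees there are lattices $K_1$ and $K_3$ such that
\begin{align*}
H^{n+1}(X_g)&\simeq K_1\oplus\bigl(H^1(E)\otimes M'\bigr),&
H^{n+3}(X_g)&\simeq K_3\oplus\bigl(H^1(E)(-1)\otimes M\bigr),\\
H^{n+1}(Y_g)&\simeq K_1\oplus\bigl(H^1(E)\otimes M\bigr),&
H^{n+3}(Y_g)&\simeq K_3\oplus\bigl(H^1(E)(-1)\otimes M'\bigr).
\end{align*}
\end{proposition}

\begin{proof}
Fiberwise inversion on $W$ commutes with $\iota$. Let $H^k(W)^{\iota,\pm}$ be its eigenspaces on $H^k(W)^\iota$. Since $2$ is invertible,
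\[
H^k(X_g)\simeq H^{k-2}(F)(-1)\oplus H^k(W)^{\iota,+}\oplus H^k(W)^{\iota,-},
\]
and likewise for $Y_g$. The first summands for $X_g$ and $Y_g$ agree by \eqref{eq:fixed}. For the other two we use the Leray spectral sequence
\[
E_2^{i,j}=h^i(H^j(A,R))\Longrightarrow H^{i+j}(W,R)^\iota,
\]
in which inversion acts on the $j$-th row by $(-1)^j$.

Let $e$ and $\hat e$ be the zero sections, and let $\mathcal P$ be the normalized Poincar\'e bundle on $W\times_{S'}\widehat W$. Consider the relative correspondence of codimension two
\[
u=[e(S')\times_{S'}\widehat W]+[W\times_{S'}\hat e(S')]+\tfrac12c_1(\mathcal P)^2.
\]
It is invariant under $\iota$ and under simultaneous inversion. It defines a morphism $R\pi_*R\to R\hat\pi_*R$ of complexes of sheaves.

On a fiber, the first two terms of $u$ induce isomorphisms on $H^0$ and $H^4$ respectively, and vanish in the other degrees. For dual bases $x_i$ and $x_i^*$ of $H^1(A,\bZ)$ and $H^1(\widehat A,\bZ)$, the third term is $\pm\sum_{i<j}x_ix_j\otimes x_i^*x_j^*$. It induces an isomorphism on $H^2$ and vanishes in the other degrees. Thus $u$ induces an isomorphism on the even rows of the spectral sequences. Being algebraic, it gives an isomorphism of lattices $H^k(W)^{\iota,+}\simeq H^k(\widehat W)^{\iota,+}$.

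The odd rows have coefficients
\[
H^1(A)=H^1(E)\otimes\Lambda^\vee,\qquad H^3(A)=H^1(E)(-1)\otimes\Lambda.
\]
By Lemma \ref{lm:vanishing}, they are concentrated in the column $i=n$. Hence $H^k(W)^{\iota,-}$ is $H^1(E)\otimes M'$ for $k=n+1$, is $H^1(E)(-1)\otimes M$ for $k=n+3$, and is zero otherwise. These identifications respect Hodge structures, since after tensoring with $\bQ$ they are given by the K\"unneth decomposition of $H^*(A\times\St,\bQ)$. For $\widehat W$, the roles of $\Lambda$ and $\Lambda^\vee$ are exchanged.
\end{proof}

\section{Monodromy and Mumford--Tate groups}\label{sc:monodromy}

The Hodge structures $T_g$ form a polarized variation over $U$. The polarization is alternating because $n$ is odd.

We use the following theorem of Brylinski (\cite[Section 5]{Bry}; see also \cite[Chapter IV]{KW}). Let $p_1$ and $p_2$ be the projections from the incidence variety to $\bP^r$ and its dual $\check\bP^r$, and put $\mathcal R(K)=Rp_{2*}p_1^*K[r-1]$. Then ${}^pH^0\mathcal R$ induces an equivalence between the categories of perverse sheaves on $\bP^r$ and on $\check\bP^r$, each taken modulo the constant perverse sheaves.

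\begin{proposition}\label{pr:monodromy}
The monodromy group of $(T_g)_{g\in U}$ is Zariski dense in $\Sp(T_g)$.
\end{proposition}

\begin{proof}
\emph{Step 1: hyperplane sections of a quadric.} Put $\cA=(q_*\bC\otimes\Lambda)^G$. It is the direct image from $\bP^1\setminus B$ of an irreducible local system of rank two, whose local monodromies are reflections. Since $\zeta$ acts trivially on the cohomology of $C$, one has $R\Gamma(\bP^1,\cA)=0$.

The fibers of $f$ have even dimension. By Picard--Lefschetz theory \cite[Section 5]{DelW}, the sheaf $R^if_*\bC$ is constant for $i\ne n-1$, and $R^{n-1}f_*\bC$ is the sum of a constant sheaf and a sheaf $\cB$. The latter is the direct image from $\bP^1\setminus\Sigma$ of the local system of vanishing cohomology. This local system is irreducible, and its local monodromies are reflections.

The constant sheaves contribute nothing to the Leray spectral sequence for $f$ with coefficients in $f^*g_*\cA$. We obtain
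\[
T_g\otimes\bC\simeq H^1(\bP^1,\cA\otimes g^*\cB)=H^1(\Delta_g,\cA\boxtimes\cB),
\]
where $\Delta_g\subset\bP^1\times\bP^1$ is the graph of $g$. These graphs are the smooth hyperplane sections of the quadric $\bP^1\times\bP^1\subset\bP^3$. So $U$ is an open subset of $\check\bP^3$. Its complement consists of the dual quadric and of the planes $\Pi_{b,\sigma}$ of sections through the points $(b,\sigma)\in B\times\Sigma$.

\emph{Step 2: irreducibility.} The complex $K=(\cA\boxtimes\cB)[2]$ is a simple perverse sheaf of geometric origin on $\bP^3$, and $R\Gamma(\bP^3,K)=0$. By the decomposition theorem \cite[Th\'eor\`eme 6.2.5]{BBD}, ${}^pH^0\mathcal R(K)$ is semisimple and is a direct summand of $\mathcal R(K)$. Since
\[
R\Gamma(\check\bP^3,\mathcal R(K))\simeq R\Gamma(\bP^3,K)\otimes H^*(\bP^2)[2]=0,
\]
it has no constant summand. It is therefore simple, by Brylinski's theorem. Its restriction to $U$ is the local system $T\otimes\bC$ shifted by $3$. So this local system is irreducible.

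\emph{Step 3: local monodromies.} At a general point of $\Pi_{b,\sigma}$, the point $g^{-1}(\sigma)$ collides with $b$, and no other collision occurs. Let $\mathbb D$ be a small closed disc containing these two points. The monodromy is trivial on $H^1_c(\bP^1\setminus\mathbb D,\cA\otimes g^*\cB)$. So it differs from the identity by a map of rank at most $\dim H^1(\mathbb D,\cA\otimes g^*\cB)$.

For $x\in\mathbb D$, let $\mathcal L_x$ be the rank one local system on $\mathbb D\setminus\{x\}$ with monodromy $-1$, extended by zero. On $\mathbb D$, the sheaf $\cA$ is the sum of $\mathcal L_b$ and a constant sheaf, and $g^*\cB$ is the sum of $\mathcal L_{g^{-1}(\sigma)}$ and a constant sheaf. In their tensor product, only the summand $\mathcal L_b\otimes\mathcal L_{g^{-1}(\sigma)}$ has nonzero $H^1$, and this has dimension one. As the monodromy is symplectic, it is a transvection or the identity.

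At a general point of the dual quadric, $\Delta_g$ acquires a node at a point near which $\cA\boxtimes\cB$ is constant. The monodromy is a Dehn twist in an annulus on which the sheaf is constant. It acts trivially on $H^1$ of the annulus and on $H^1_c$ of its complement. Hence it is unipotent.

\emph{Step 4: conclusion.} Let $\mathcal G$ be the Zariski closure of the monodromy group. The group $\pi_1(U)$ is generated by conjugates of the local monodromies in Step 3. All of these act unipotently, so $\mathcal G$ is connected. By Step 2, $\Lie\mathcal G$ acts irreducibly.

The conjugates of the loops around the planes $\Pi_{b,\sigma}$ generate the kernel of
\[
\pi_1(U)\to\pi_1(\PGL_2(\bC))=\bZ/2.
\]
Their images thus generate a dense subgroup of the connected group $\mathcal G$. So $\Lie\mathcal G$ is generated by logarithms of transvections. An irreducible Lie subalgebra of $\mathfrak{sp}(T_g)$ generated by such elements is all of $\mathfrak{sp}(T_g)$, by the lemma of Kazhdan and Margulis \cite[Lemme 5.11]{DelW}.
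\end{proof}

\begin{proposition}\label{pr:generic}
Let $\cV$ be $N$-small, and assume $n>N$. For very general $g\in U$, the largest substructure of $\End(T_g)$ lying in $\cT(\cV)$ is $\bQ\cdot\mathrm{id}$.
\end{proposition}

\begin{proof}
At a very general point of a polarized variation, the Mumford--Tate group contains a finite index subgroup of the monodromy group \cite[Proposition 7.5]{DelK3}. So we may assume that $\Sp(T_g)\subset\MT(T_g)$. Then $\End(T_g)$ is the sum of $\bQ\cdot\mathrm{id}$, the simple Hodge structure $\mathfrak{sp}(T_g)$, and the space of traceless self-adjoint endomorphisms. The last summand is zero or simple, and is not isomorphic to the other two. Each nonzero summand other than $\bQ\cdot\mathrm{id}$ has the adjoint group of $\Sp(T_g)$ as its Mumford--Tate group.

Suppose that such a summand $Q$ lies in $\cT(\cV)$. It then lies in the tensor category generated by some $H=H_1\oplus\dots\oplus H_r$, where each $H_i$ is $\bQ(1)$ or a cohomology group of a member of $\cV$. The surjection $\MT(H)\to\MT(Q)$ gives morphisms of Hodge structures
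\[
\bigoplus_i\End(H_i)\supset\Lie\MT(H)\twoheadrightarrow\mathfrak{sp}(T_g).
\]
As $\mathfrak{sp}(T_g)$ is simple, it embeds in some $\End(H_i)$.

Now $\mathfrak{sp}(T_g)\simeq(\operatorname{Sym}^2T_g)(n)$ has a nonzero component of type $(n,-n)$, because $T_g^{n,0}\ne0$. If $H_i$ is $\bQ(1)$ or comes from a variety of dimension at most $N$, then $\End(H_i)$ has only types $(a,-a)$ with $|a|\le N$. So $H_i$ comes from one of the countably many remaining members of $\cV$. Hence $\mathfrak{sp}(T_g)$ belongs to a countable list of Hodge structures which depends only on $\cV$.

Fix a member $Q'$ of this list, and trivialize the local system on the universal cover of $U$. For each of the countably many linear isomorphisms $\mathfrak{sp}(T_g)\to Q'$, the locus where it is a morphism of Hodge structures is a closed analytic subset. This subset is proper. Otherwise the Hodge decomposition of $\mathfrak{sp}(T_g)$ would be flat, so that the monodromy would preserve both a $\bZ$-lattice and a positive definite form. It would then be finite, contrary to Proposition \ref{pr:monodromy}. A very general $g$ avoids the images of all these loci.
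\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Adding $E$ to $\cV$ keeps it $N$-small and only enlarges $I(\cV)$, so we may assume $E\in\cV$. Let $n$ be the smallest odd integer greater than $N$. Then $n\ge3$ and $n+2\le N+4$. Choose $g$ as in Proposition \ref{pr:generic}, and define $\gamma$ by the lattices $M\subset M'$ of \eqref{eq:T}. Lemmas \ref{lm:values} and \ref{lm:strict} give $\gamma(M)-\gamma(M')=1$.

Let $Z$ be smooth and projective. Proposition \ref{pr:lattices}, the K\"unneth formula, and \eqref{eq:linear} applied to $D=H^1(E)$ yield
\begin{equation}\label{eq:key}
\Gamma_R\bigl([Z]\cdot([X_g]-[Y_g])\bigr)=2\,(t^{n+3}-t^{n+1})\bigl(\Gamma_M([Z])-\Gamma_{M'}([Z])\bigr).
\end{equation}
Both sides are additive in $[Z]$, so \eqref{eq:key} holds for every variety $Z$. If $Z$ is nonempty, then by \eqref{eq:leading} the right side has leading term $2c\,t^{2e+n+3}$, where $e=\dim Z$ and $c\ge1$. Since $\Gamma_R$ vanishes on $I(\cV)$, we conclude that
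\[
[Z]\cdot([X_g]-[Y_g])\notin I(\cV).
\]

Finally, put $X=X_g\times\bP^{m-n-2}$ and $Y=Y_g\times\bP^{m-n-2}$. They form a Fourier--Mukai pair of simply connected varieties satisfying (1), by Proposition \ref{pr:pair}. Applying the above to $Z\times\bP^{m-n-2}$ gives (2).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cr:main}]
Write each generator of $J$ other than the isogeny relations as $[V]-[V']$, with $V$ and $V'$ smooth and projective. For the generators of bounded dimension, this can be done within the same bound. By assumption, $V$ and $V'$ have the same Betti numbers. Let $\cV$ consist of all curves and all connected components of these varieties. Then $\cV$ is $N$-small for some $N$, and the image of $J$ lies in $I(\cV)$.

If two classes agree in the completion of $(\KV/J)[\bL^{-1}]$, then their difference lies in the closed ideal $I(\cV)$. So Theorem \ref{th:main} gives the first assertion. For (1), take $\cV$ to be the set of curves and $N=1$. For (2), note that the virtual Poincar\'e polynomial vanishes on the kernel in question, and that $[X]-[Y]$ belongs to it by Theorem \ref{th:main}(1).
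\end{proof}

\section{A variation of Problem \ref{pb:isogeny}}\label{sc:variations}

By Theorem \ref{th:main}, any answer to Question \ref{q:ideal} which retains Betti numbers must involve uncountably many relations of arbitrarily large dimension. Our examples indicate what some of these relations are.

\begin{proposition}\label{pr:relative}
One has $[X_g]-[Y_g]=[X^\circ]-[Y^\circ]$ in $\KV$, where $X^\circ$ and $Y^\circ$ are isogenous abelian schemes of relative dimension $2$ over $S^\circ=S\setminus f^{-1}(g(B))$.
\end{proposition}

\begin{proof}
Let $X^\circ$ and $Y^\circ$ be the preimages of $S^\circ$. They are the abelian schemes associated with $A$, $\widehat A$ and the $G$-cover of $S^\circ$. The inclusion $\Lambda\subset\Lambda^\vee$ gives an isogeny between them.

Let $b\in B$. The preimage of $f^{-1}(g(b))$ in $X_g$ is the disjoint union of $(\operatorname{Sym}^2E\setminus E)\times f^{-1}(g(b))$ and the projectivization of a rank two vector bundle on $E\times f^{-1}(g(b))$. The same description holds in $Y_g$, so these contributions cancel.
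\end{proof}

Thus the isogeny relation, imposed in families over arbitrary bases, is strictly stronger than the relation in Problem \ref{pb:isogeny}. It does not even follow from all relations of bounded dimension together. It is still compatible with Hodge numbers, since isogenous abelian schemes have isomorphic higher direct images of $\bQ$. The following problem is left open by our results.

\begin{problem}
Let $I_{\mathrm{rel}}\subset\Kh$ be the closure of the ideal generated by the differences $[P]-[P']$, where $P$ and $P'$ are torsors under isogenous semi-abelian schemes over an arbitrary variety. Does $[X]-[Y]$ lie in $I_{\mathrm{rel}}$ for every Fourier--Mukai pair?
\end{problem}

\end{document}
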